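\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\title{A finite determinant proof of the form factor expansions of the
row and diagonal Ising correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Lyberg--McCoy exponential and form factor
expansions of the Ising correlations
$\langle\sigma_{0,0}\sigma_{0,N}\rangle$ and
$\langle\sigma_{0,0}\sigma_{N,N}\rangle$. The expansions below and above
$T_c$, with their prefactors, all come from evaluating one finite
determinant in two ways. Neither Szeg\H{o}'s theorem nor any operator
theory is used.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The row and diagonal correlations of the two dimensional Ising model at
separation $N$ are Toeplitz determinants of order $N$ \cite{MPW,MW}. Wu
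\cite{Wu} found the first terms of their large $N$ expansion by the
Wiener-Hopf method, and Wu, McCoy, Tracy and Barouch \cite{WMTB} expanded
the general two point function to all orders from a different starting
point. Simpler integrals for the diagonal case appear in \cite{BL,BHM}.
Lyberg and McCoy \cite{LM} proved exponential and form factor expansions
of this simpler kind for both the row and the diagonal, on both sides of
$T_c$. They iterate Wu's equations to find ratios of consecutive
determinants, exponentiate by a symmetrization argument, take the
prefactor from Szeg\H{o}'s theorem, and then regroup the exponential into
form factors.

The simplest earlier route known to us uses the identity of Geronimo and
Case \cite{GC} and Borodin and Okounkov \cite{BO}, which writes a Toeplitz
determinant in terms of the Fredholm determinant of a product of Hankel
operators. Witte and Forrester \cite{WF} applied it to the diagonal
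correlation, and Tracy and Widom \cite{TW} passed directly from it to the
multiple integrals for $T<T_c$. The identity has short operator proofs
\cite{BaW,Bo}. The shortest, B\"ottcher's, rests on Jacobi's theorem on
minors, extended to trace class perturbations of the identity. It leaves
the prefactor as an operator determinant, which must then be evaluated by
Szeg\H{o}'s theorem or the Pincus-Helton-Howe formula \cite{BW}. For
$T>T_c$ the generating function winds around the origin, and a further
result is required, such as Theorem 1.3 of B\"ottcher and Widom \cite{BW}.

The purpose of this paper is to replace the operator identity, the
evaluation of the prefactor and the separate treatment of $T>T_c$ by one
lemma about polynomials. The lemma applies when one factor of the
generating function is a polynomial, and it is proved by two changes of
basis. It gives a finite matrix whose entries already contain the kernels
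$1/(1-xy)$ of \cite{LM}. The traces of its powers give the exponential
expansions, and its principal minors give the form factors. The general
case follows by continuity.

Several ingredients are old. Toeplitz determinants with polynomial or
rational generating functions were reduced to expressions of fixed size by
Widom \cite{Wi}, Baxter and Schmidt \cite{BS} and Day \cite{Day}. Our
lemma is a version of the Baxter-Schmidt reduction written in the Lagrange
interpolation basis, and multiplication by a reciprocal power series is
their device. Related finite determinants of Cauchy type occur in
\cite{BC,BM,Ti}; in \cite{BC,BM} they are deduced from the operator
identity. Reaching the limit of the determinants through rational
generating functions goes back to Szeg\H{o} \cite{Sz} and to Kaufman and
Onsager (see \cite{Bax}). The use of the identities of Andr\'eief and
Cauchy to produce form factors follows \cite{TW}.

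The theorem is stated in Sec.~\ref{sum} and the lemma is proved in
Sec.~\ref{finite}. We read off the exponential expansions in
Sec.~\ref{exp} and the form factor expansions in Sec.~\ref{ff}, and we
complete the proof in Sec.~\ref{limit}. Sec.~\ref{dis} shows that the
convergence condition in the theorem cannot be dropped.

\section{Summary of Results}
\label{sum}

For $N\geq1$ let
\be
D_N=\det(a_{j-k})_{j,k=0}^{N-1},\qquad
a_n=\frac{1}{2\pi i}\oint_{|z|=1}\varphi(z)z^{-n-1}\,dz .
\ee
As in \cite{LM}, the one fact which we take from the Ising model is that
the correlations equal $D_N$ with \cite{MW}
\be
\varphi(z)=\left(\frac{(1-\alpha_1z)(1-\alpha_2z^{-1})}
{(1-\alpha_1z^{-1})(1-\alpha_2z)}\right)^{1/2},\qquad \varphi(-1)=1 .
\label{ising}
\ee
In terms of the couplings $K_j=E_j/k_BT$ and $s=\sinh2K_1\sinh2K_2$, the
diagonal correlation has $\alpha_1=0$, $\alpha_2=1/s$, and the row
correlation has $\alpha_1=e^{-2K_2}\tanh K_1$,
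$\alpha_2=e^{-2K_2}\coth K_1$. In both cases $\alpha_1<1$, while
$\alpha_2<1$ for $T<T_c$ and $\alpha_2>1$ for $T>T_c$.

We treat all generating functions of the form
\be
\varphi(z)=(-z)^{-\kappa}P(z)^{-1}Q(z^{-1})^{-1},\qquad \kappa=0\ \text{or}\ 1,
\label{phi}
\ee
where $P$ and $Q$ are analytic and nonzero in a neighborhood of a disc
$|z|\leq1/r$ with $r<1$, and $P(0)=Q(0)=1$. Up to a constant factor, this
covers every $\varphi$ for which $\log(z^\kappa\varphi)$ is analytic and
single valued near the unit circle. The hypothesis $PQ=1$ of \cite{LM} is
not needed. We put
\be
S=\exp\sum_{k=1}^\infty kp_kq_k,\qquad\text{where}\quad
\log P=\sum_{k=1}^\infty p_kz^k,\quad \log Q=\sum_{k=1}^\infty q_kz^k .
\label{S}
\ee
For the function (\ref{ising}) we have $Q=1/P$. Summing the logarithmic
series in (\ref{S}) gives, for $T<T_c$,
\be
\kappa=0,\qquad P=\left(\frac{1-\alpha_2z}{1-\alpha_1z}\right)^{1/2},\qquad
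S=\left[\frac{(1-\alpha_1^2)(1-\alpha_2^2)}{(1-\alpha_1\alpha_2)^2}\right]^{1/4}
=(1-s^{-2})^{1/4},
\label{low}
\ee
and for $T>T_c$,
\be
\kappa=1,\qquad P=\left((1-\alpha_1z)(1-\alpha_2^{-1}z)\right)^{-1/2},\qquad
S=\left[(1-\alpha_1^2)(1-\alpha_2^{-2})(1-\alpha_1\alpha_2^{-1})^2\right]^{1/4}.
\label{high}
\ee

On the counterclockwise circles $|x|=r$ and $|y|=r$ define
\be
d\mu(x)=x^{N+\kappa}\frac{Q(x^{-1})}{P(x)}\frac{dx}{2\pi i},\qquad
d\nu(y)=y^{N+\kappa}\frac{P(y^{-1})}{Q(y)}\frac{dy}{2\pi i}.
\label{measures}
\ee
The terms of the exponential expansions are
\begin{align}
F^{(2n)}&=-\frac1n\int\prod_{i=1}^n
\frac{d\mu(x_i)\,d\nu(y_i)}{(1-x_iy_i)(1-y_ix_{i+1})},\qquad x_{n+1}=x_1,
\label{F}\\
G^{(2n+1)}&=\int\frac{d\nu(y_0)}{y_0y_n}\prod_{i=1}^n
\frac{d\mu(x_i)\,d\nu(y_i)}{(1-y_{i-1}x_i)(1-x_iy_i)},
\label{G}
\end{align}
and the form factors are
\be
f^{(2n+\kappa)}=\frac{(-1)^n}{n!\,(n+\kappa)!}\int C_n(x,y)^2
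\prod_id\mu(x_i)\prod_jd\nu(y_j),\qquad
C_n(x,y)=\frac{\Delta(x)\Delta(y)}{\prod_jy_j^{\kappa}\,\prod_{i,j}(1-x_iy_j)} .
\label{f}
\ee
In (\ref{f}) the ranges are $1\leq i\leq n$ and $1-\kappa\leq j\leq n$,
and $\Delta(x)=\prod_{i<i'}(x_i-x_{i'})$. In particular $f^{(0)}=1$.

\vspace{.1in}

{\bf Theorem} For every $N\geq1$ the series
$\tau(\lambda)=\sum_{n\geq0}\lambda^nf^{(2n+\kappa)}$ is entire, and the
form factor expansion
\be
D_N=S\,\tau(1)=S\sum_{n=0}^\infty f^{(2n+\kappa)}
\label{main}
\ee
holds. Moreover, as convergent power series near $\lambda=0$,
\begin{align}
\tau(\lambda)&=\exp\sum_{n=1}^\infty\lambda^nF^{(2n)}&&\text{for }\kappa=0,
\label{exp0}\\
\tau(\lambda)&=\sum_{m=0}^\infty\lambda^mG^{(2m+1)}\,
\exp\sum_{n=1}^\infty\lambda^nF^{(2n)}&&\text{for }\kappa=1.
\label{exp1}
\end{align}
Thus for every $N$ the right hand sides continue analytically to the value
$D_N/S$ at $\lambda=1$. They equal $D_N/S$ with $\lambda=1$ substituted
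term by term whenever the series converge there, and this is so for all
sufficiently large $N$.

\vspace{.1in}

These are the four expansions of \cite{LM}. Indeed, when $PQ=1$ the
quotients in (\ref{measures}) are $Q(x)Q(x^{-1})$ and $P(y)P(y^{-1})$, and
the integrals do not change as $r$ increases to 1. Rename the variables
$x_1,y_1,x_2,\dots$ (in the odd integrals, $y_0,x_1,y_1,\dots$) as
$z_1,z_2,z_3,\dots$. For $\kappa=0$ our $S$, $F^{(2n)}$, $f^{(2n)}$ then
become the $S_\infty$, $F_N^{(2n)}$, $f_N^{(2n)}$ of \cite{LM}. For
$\kappa=1$ our $S$, $F^{(2n)}$, $G^{(2n+1)}$, $f^{(2n+1)}$ become
$\widehat S_\infty$, $\widehat F_{N+1}^{(2n)}$, $G_N^{(2n+1)}$,
$f_N^{(2n+1)}$. Our $\lambda$ is the square of the parameter used in
\cite{BHM}.

Two normalizations for $T>T_c$ in the preprint of \cite{LM} need
correction. With the branches fixed above there is no overall minus sign.
Also the constant in (\ref{high}) equals
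$(1-\alpha_1/\alpha_2)(1-s^2)^{1/4}$, which reduces to $(1-s^2)^{1/4}$ only
for the diagonal. Both points can be checked on the row correlation at
$K_2=0$. With $t=\tanh K_1$ one has $S=1-t^2$ and $f^{(1)}=t^N/(1-t^2)$,
the higher form factors vanish, and (\ref{main}) gives the correlation
$t^N$ of the Ising chain.

\section{Computation of $D_N$ when $1/Q$ is a polynomial}
\label{finite}

In this section and the next two we assume that
\be
1/Q(z)=\prod_{i=1}^M(1-\xi_iz),\qquad\text{with the $\xi_i$ distinct and }|\xi_i|<r .
\label{poly}
\ee
The function $P$ remains arbitrary. Put $L=M+N+\kappa$ and
$A(z)=\prod_i(z-\xi_i)=z^M/Q(z^{-1})$. Since $kq_k=\sum_i\xi_i^k$,
equation (\ref{S}) becomes
\be
S=\prod_{i=1}^MP(\xi_i).
\label{Sprod}
\ee
For $\psi$ analytic in $|x|\leq r$ the residue theorem gives
\be
\int\psi\,d\mu=\sum_{i=1}^M\mu_i\psi(\xi_i),\qquad
\mu_i=\frac{\xi_i^L}{A'(\xi_i)P(\xi_i)} .
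\label{res}
\ee
This applies to every $x$ integration in (\ref{F})--(\ref{f}). Define
\be
e_0(y)=\frac1y,\qquad e_i(y)=\frac1{1-\xi_iy}\quad(1\leq i\leq M),\qquad
H_{ij}=\int e_ie_j\,d\nu .
\label{H}
\ee
Let $H=(H_{ij})_{i,j=1}^M$, let $h$ be the column $(H_{i0})_{i=1}^M$, and
let $W={\rm diag}(\mu_1,\dots,\mu_M)$. Finally set
\be
R(\lambda)=\det(I-\lambda WH)\quad\text{for }\kappa=0,\qquad
R(\lambda)=\det\begin{pmatrix}I-\lambda WH&-\lambda Wh\\ h^{T}&H_{00}\end{pmatrix}
\quad\text{for }\kappa=1 .
\label{R}
\ee

\vspace{.1in}

{\bf Lemma} $D_N=S\,R(1)$.

\vspace{.1in}

{\bf Proof} Let $u_j=A/(z-\xi_j)$ for $1\leq j\leq M$ and $u_0=A$, so that
$u_j(\xi_i)=\delta_{ij}A'(\xi_i)$. Then $u_1,\dots,u_M$ is a basis of the
polynomials of degree less than $M$. Let $\omega\neq0$ be the determinant
of its coefficients; coefficients are always written as columns, in order
of increasing degree. Let $g_j$ be the Taylor series of $Pu_j$ with the
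terms of degree $L$ and higher removed. We evaluate in two ways the
$L\times L$ determinant $\Omega$ of the coefficients of
\be
g_1,\ \dots,\ g_M,\ \ A,\ zA,\ \dots,\ z^{N-1}A,\ \ (g_0),
\label{list}
\ee
where an entry in parentheses is present only for $\kappa=1$.

First multiply every column by $1/P$ modulo $z^L$. This map is triangular
with unit diagonal, so it preserves $\Omega$. It sends $g_j$ to $u_j$. By
(\ref{phi}) it sends $z^kA$ to the truncation of
$(-1)^\kappa z^{M+\kappa+k}\varphi(z)$, whose coefficient of
$z^{M+\kappa+j}$ is $(-1)^\kappa a_{j-k}$. If $\kappa=1$, move $u_0$ in
front of these $N$ columns; the sign $(-1)^N$ cancels their $N$ minus
signs. The matrix is now block triangular, because $u_1,\dots,u_M,(u_0)$
have degree less than $M+\kappa$. As $u_0$ is monic of degree $M$, the
first block has determinant $\omega$. Hence
\be
\Omega=\omega D_N .
\label{first}
\ee

Next write the polynomials (\ref{list}) in the basis
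$u_1,\dots,u_M,A,zA,\dots,z^{N+\kappa-1}A$. This basis also has determinant
$\omega$, because $A$ is monic. The columns $A,\dots,z^{N-1}A$ become
columns of the identity matrix, and may be struck out together with their
rows. So $\Omega/\omega$ is the determinant of the coordinates of
$g_1,\dots,g_M,(g_0)$ along $u_1,\dots,u_M,(z^NA)$. The coordinate of $g_j$
along $u_i$ is $g_j(\xi_i)/A'(\xi_i)$. For $\kappa=1$ its coordinate along
$z^NA$ is its coefficient of $z^{L-1}$.

To find these numbers, note that $u_j(y^{-1})=y^{1-M}e_j(y)/Q(y)$ for
$0\leq j\leq M$. By Cauchy's formula with $z=1/y$, the coefficient of $z^m$
in $Pu_j$ is therefore
\be
\frac1{2\pi i}\oint_{|y|=r}P(y^{-1})u_j(y^{-1})\,y^{m-1}dy
=\int y^{m-L}e_j(y)\,d\nu(y).
\label{coef}
\ee
For $m=L-1$ this is $H_{0j}$, which gives the last row in (\ref{R}).
Multiplying (\ref{coef}) by $\xi_i^m$ and summing over $m\geq L$, we see
that the terms removed from $Pu_j$ have the value $\xi_i^LH_{ij}$ at
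$z=\xi_i$. Thus
\be
\frac{g_j(\xi_i)}{A'(\xi_i)}
=\frac{P(\xi_i)u_j(\xi_i)-\xi_i^LH_{ij}}{A'(\xi_i)}
=P(\xi_i)\left(\delta_{ij}-\mu_iH_{ij}\right).
\ee
Taking the factor $P(\xi_i)$ out of row $i$ and using (\ref{Sprod}) we get
$\Omega/\omega=S\,R(1)$. Together with (\ref{first}) this proves the lemma.

\section{The exponential expansions}
\label{exp}

In this section we show that, for small $\lambda$, $R(\lambda)$ equals the
right hand side of (\ref{exp0}) or (\ref{exp1}). By (\ref{res}) and
(\ref{H}), the integrals (\ref{F}) and (\ref{G}) are matrix products:
\be
F^{(2n)}=-\frac1n\tr(WH)^n,\qquad G^{(1)}=H_{00},\qquad
G^{(2n+1)}=h^T(WH)^{n-1}Wh\quad(n\geq1).
\ee
The formula $\log\det=\tr\log$ gives
$\det(I-\lambda WH)=\exp\sum_n\lambda^nF^{(2n)}$, which is the claim for
$\kappa=0$. For $\kappa=1$, block elimination in (\ref{R}) gives
\be
R(\lambda)=\left(H_{00}+\lambda h^T(I-\lambda WH)^{-1}Wh\right)\det(I-\lambda WH),
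\ee
and the geometric series turns the first factor into
$\sum_m\lambda^mG^{(2m+1)}$.

\section{The form factor expansions}
\label{ff}

In this section we show that $R(\lambda)=\tau(\lambda)$. By linearity in
the first $M$ rows of (\ref{R}), the coefficient of $\lambda^n$ in
$R(\lambda)$ is a sum of principal minors,
\be
\frac{(-1)^n}{n!}\sum_{i_1,\dots,i_n=1}^M\mu_{i_1}\cdots\mu_{i_n}
\det\left(H_{i_pi_q}\right)_{p,q=1-\kappa}^n,\qquad i_0=0 .
\label{minors}
\ee
Andr\'eief's identity, which is checked by multiplying out the two
determinants on the right, states that
\be
\det\left(\int e_{i_p}e_{i_q}\,d\nu\right)
=\frac1{(n+\kappa)!}\int\left[\det\left(e_{i_p}(y_q)\right)\right]^2\prod_qd\nu(y_q).
\label{andreief}
\ee
For $\kappa=0$ Cauchy's determinant formula reads
\be
\det\left(\frac1{1-x_py_q}\right)=\frac{\Delta(x)\Delta(y)}{\prod_{p,q}(1-x_py_q)}
\label{cauchy}
\ee
and its right hand side is $C_n(x,y)$. For $\kappa=1$ take (\ref{cauchy})
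with $0\leq p,q\leq n$, multiply by $-x_0$ and let $x_0\to\infty$. Row $0$
becomes $(1/y_q)$ and the right hand side becomes $\pm C_n(x,y)$. In both
cases, then, $\det(e_{i_p}(y_q))=\pm C_n(x,y)$ at $x_p=\xi_{i_p}$. Insert
(\ref{andreief}) in (\ref{minors}) and use (\ref{res}) to write the sums as
integrals. The result is (\ref{f}).

With the lemma and Sec.~\ref{exp}, this proves
(\ref{main})--(\ref{exp1}) under the assumption (\ref{poly}).

\section{Passage to general $Q$}
\label{limit}

The Taylor polynomials of $1/Q$ converge uniformly on $|z|\leq1/r$, so they
eventually have no zeros there. After moving their zeros slightly to make
them simple, we obtain functions $Q_\ell$ of the form (\ref{poly}) which
tend to $Q$ uniformly on this disc. Keep $N$ and $P$ fixed. Then
$\log Q_\ell$ converges uniformly on the disc, and the generating function
(\ref{phi}) and the densities (\ref{measures}) converge uniformly on their
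circles. Hence $D_N$, $S$ and each of the integrals (\ref{F})--(\ref{f})
converge to their values for $Q$.

We saw in Sec.~\ref{ff} that $\pm C_n$ is a determinant of order
$m=n+\kappa$ with entries $1/(1-x_py_q)$ or $1/y_q$. These are bounded by
$c=1/(r-r^3)$, so Hadamard's inequality gives
$|C_n|^2\leq(mc^2)^m\leq m!\,(ec^2)^m$. It follows that
\be
|f^{(2n+\kappa)}|\leq B^{n+1}/n!
\ee
with $B$ independent of $n$ and $\ell$. So $\tau$ is entire, and
(\ref{main}) passes to the limit by dominated convergence.

At each order in $\lambda$, equations (\ref{exp0}) and (\ref{exp1}) are
polynomial relations among finitely many of the integrals. They therefore
pass to the limit as identities of power series. Bounding the integrands
in (\ref{F}) and (\ref{G}) gives
\be
|F^{(2n)}|\leq(br^N)^{2n},\qquad|G^{(2n+1)}|\leq(br^N)^{2n+1}
\label{bound}
\ee
with $b$ independent of $n$ and $N$. Thus the series converge for
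$|\lambda|<(br^N)^{-2}$, which includes $\lambda=1$ when $N$ is large.
Finally, if for some $N$ the series converge at $\lambda=1$, then the
identities hold for $|\lambda|<1$, and by Abel's theorem they hold at
$\lambda=1$. This completes the proof of the theorem.

\section{Discussion}
\label{dis}

Szeg\H{o}'s theorem for analytic generating functions is a consequence of
this proof: for $\kappa=0$, equations (\ref{main}), (\ref{exp0}) and
(\ref{bound}) give $D_N=S\,(1+O(r^{2N}))$. The operator methods of
\cite{BaW,Bo,BW} also handle matrix valued and non-analytic generating
functions, which lie outside the theorem of \cite{LM} and which we have not
considered.

The convergence of the exponential series is not discussed in \cite{LM}.
The condition in our theorem is needed even for the Ising model: {\it for
the diagonal correlation with $N$ fixed, $\sum_nF^{(2n)}$ diverges when
$T<T_c$ is close enough to $T_c$.}

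To see this, put $\alpha_2=1-\delta$ and
$w(x)=[(1-\alpha_2x)(\alpha_2-x)/x]^{1/2}$, and collapse the contours onto
the cut $(0,\alpha_2)$. Then $d\mu$ becomes $x^Ndx/(\pi w(x))$ and $d\nu$
becomes $-y^Nw(y)\,dy/\pi$, so every $f^{(2n)}$ is the integral of a
nonnegative function. In the region $2\delta<1-x<1-y<1/2$ the ratios
$w(x)/(1-x)$ and $w(y)/(1-y)$ lie between positive absolute constants, and
$1-xy\leq2(1-y)$. There the integrand of $f^{(2)}$ is at least
$c_N/((1-x)(1-y))$, with $c_N>0$ independent of $\delta$. Hence for
$\delta<1/4$
\be
F^{(2)}=f^{(2)}\geq\tfrac12c_N\log^2(4\delta).
\label{lower}
\ee
Suppose that $\sum_nF^{(2n)}$ converges. Then
$\Phi(\lambda)=\sum_n\lambda^nF^{(2n)}$ is analytic for $|\lambda|<1$, and
$\Phi(0)=0$. Since $D_N\leq1$ and $S^4=1-\alpha_2^2\geq\delta$, in this
disc
\be
{\rm Re}\,\Phi(\lambda)=\log|\tau(\lambda)|\leq\log\tau(1)\leq\tfrac14\log(1/\delta).
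\ee
Carath\'eodory's inequality $|\Phi'(0)|\leq2\sup{\rm Re}\,\Phi$ now gives
$F^{(2)}\leq\frac12\log(1/\delta)$, which contradicts (\ref{lower}) for
small $\delta$. The form factor expansions, by contrast, converge for every
$N$ and every $T\neq T_c$.

\end{document}
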